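\documentclass[12pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf A simple proof of the Brooks theorem\\ for signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2014, M\'a\v cajov\'a, Raspaud, and \v Skoviera showed that a
connected simple signed graph of maximum degree $\Delta$ is
$\Delta$-colourable unless it is a balanced complete graph, a
balanced odd circuit, or an unbalanced even circuit. We give a
simpler proof of their theorem. Besides greedy colouring, it
needs only one choice, that of a maximal connected set of
vertices which is not dominating. It uses no induction, blocks,
depth-first search, or maximal paths, and unbalanced complete
graphs are coloured by the same step as other graphs.
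\end{abstract}

\section{Introduction}

This paper returns to the extension of the theorem of Brooks
\cite{Brooks} to signed graphs. A \emph{signed graph} is a graph
$G$ whose edges $e$ carry signs $\sigma(e)\in\{+1,-1\}$.
Following Zaslavsky \cite{Zas}, an assignment $\phi$ of integers
to the vertices is a \emph{proper colouring} if
$\phi(u)\ne\sigma(uv)\phi(v)$ holds on every edge $uv$. Put
$M_{2r}=\{\pm1,\ldots,\pm r\}$ and $M_{2r+1}=M_{2r}\cup\{0\}$, so
that $M_k$ has $k$ elements and is closed under negation. A
\emph{$k$-colouring} is a proper colouring with values in $M_k$,
and the \emph{chromatic number} $\chi(G)$ is the least $k$ for
which one exists. This invariant was introduced by
M\'a\v cajov\'a, Raspaud, and \v Skoviera \cite{MRS}. Their main
result, restated below as Theorem~\ref{thm:Brooks}, determines
the connected simple signed graphs for which $\chi(G)$ exceeds
the maximum degree $\Delta(G)$.

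The proof in \cite{MRS} has three parts: an induction for
complete graphs, an application of a lemma of Lov\'asz
\cite{Lovasz} to $2$-connected graphs, and an analysis of
cut-vertices and bridges, where the colour $0$ needs special
care. Fleiner and Wiener \cite{FW} later gave a short proof by
depth-first search, and Schweser and Stiebitz \cite{SS} derived
the theorem from a characterisation of degree-choosable signed
graphs. The simplest earlier argument known to us is that of
Zaj\k{a}c \cite{Zajac}; see also Krivelevich \cite{Kriv}. It
proceeds by induction on the order and extends an induced path on
three vertices to a maximal path. It then either reorders this
path, if it is spanning, or extracts a circuit from it and
colours the rest of the graph first. That argument assumes
$\Delta\ge3$ and excludes $K_{\Delta+1}$, so signed complete
graphs have to be handled in addition.

The aim of this paper is to replace these constructions with a
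single observation. If $A$ is a maximal connected non-dominating
set of vertices, then every vertex outside $A$ that has a
neighbour in $A$ is adjacent to every vertex outside $A$ that has
none. The connectivity needed for greedy colouring can be read
off from this at once. The signs then enter through a step which
treats a negative edge exactly like a missing edge, and this
takes care of the unbalanced complete graphs as well.

Several ingredients are borrowed. Colouring greedily towards a
vertex with two equally coloured neighbours is the method of
Lov\'asz \cite{Lovasz}, adapted to signs by switching in
\cite{MRS}. Colouring a part of the graph first, and then
repeating one of its colours at a vertex with no coloured
neighbour, is a step taken from Zaj\k{a}c \cite{Zajac}. The choice
of $A$ is a known device from the theory of chordal graphs, where
it serves to prove Dirac's theorem on simplicial vertices
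\cite{Dirac}; compare \cite{CRS}. Dirac's theorem itself was used
by Feghali \cite{Feghali}, together with a minimal
counterexample, to prove the list version of Brooks' theorem. We
are not aware of an earlier proof of Brooks' theorem, signed or
unsigned, that works directly with the set $A$.

Section~\ref{sec:basic} recalls switching and greedy colouring,
and Section~\ref{sec:Brooks} contains the proof. In
Section~\ref{sec:lists} we note that the argument also applies to
list and correspondence colourings. None of the cited results is
used in the proofs.

\section{Basic properties of signed colourings}\label{sec:basic}

All our graphs are finite and simple. A nonempty set of vertices
is \emph{connected} if it induces a connected subgraph. A signed
graph is \emph{balanced} if the product of the signs on each of
its circuits is $+1$. To \emph{switch} at a vertex $v$ is to
reverse the signs of all edges at $v$. Switching leaves the sign
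product of every circuit unchanged. It also preserves
$k$-colourability, as one sees by negating the colour of $v$. We
may therefore switch freely. By switching at one vertex after
another, we can prescribe the signs along a path or on a star.

We say that a vertex $u$ of colour $\phi(u)$ \emph{forbids} the
colour $\sigma(uv)\phi(u)$ at its neighbour $v$. A proper partial
colouring remains proper when $v$ is given any colour that is not
forbidden there. The following standard lemma is our only
colouring tool.

\begin{lemma}\label{lemma:greedy}
Let $G$ be a signed graph with $\Delta(G)\le k$ in which some
vertices, possibly none, are properly coloured from $M_k$. Let
$H$ be a connected set of uncoloured vertices and let $x\in H$.
\begin{itemize}
\item[{\rm (i)}] The colouring can be extended to
    $H\setminus\{x\}$.
\item[{\rm (ii)}] If $\deg(x)<k$, or if two coloured neighbours
    of $x$ forbid the same colour at $x$, then the colouring can
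    be extended to all of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Colour the vertices of $H$ in order of non-increasing distance
from $x$, measured in the subgraph induced by $H$. When a vertex
other than $x$ is reached, it has an uncoloured neighbour closer
to $x$, so at most $k-1$ colours are forbidden at it. Under
either assumption of (ii), at most $k-1$ colours are forbidden at
$x$ as well.
\end{proof}

\section{The Brooks theorem for signed graphs}\label{sec:Brooks}

In this section we prove the main result of \cite{MRS} in its
full form.

\begin{theorem}[M\'a\v cajov\'a, Raspaud, and \v Skoviera]
\label{thm:Brooks}
Every connected simple signed graph $G$ with $\chi(G)>\Delta(G)$
is a balanced complete graph, a balanced odd circuit, or an
unbalanced even circuit.
\end{theorem}

The proof needs one preparatory fact, in which signs play no
role.

\begin{lemma}\label{lemma:partition}
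The vertices of a connected non-complete graph can be partitioned
into nonempty sets $A$, $S$, and $B$ such that $A$ is connected,
no edge joins $A$ to $B$, and each vertex of $S$ is adjacent to
some vertex of $A$ and to all vertices of $B$.
\end{lemma}

\begin{proof}
A set is \emph{dominating} if every vertex outside it has a
neighbour in it. As the graph is not complete, some one-element
set is not dominating. Let $A$ be maximal among the connected
non-dominating sets. Let $S$ consist of the vertices outside $A$
that have a neighbour in $A$, and let $B$ consist of those that
have none. Then $S\ne\emptyset$ because the graph is connected,
and $B\ne\emptyset$ because $A$ is not dominating. For $s\in S$
the set $A\cup\{s\}$ is connected, hence dominating, so every
vertex of $B$ is adjacent to $s$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:Brooks}.}
Put $k=\Delta(G)$. If $k\le1$, then $G$ is $K_1$ or $K_2$, a
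balanced complete graph. So let $k\ge2$. Since $G$ has no
$k$-colouring, Lemma~\ref{lemma:greedy}(ii) with $H=V(G)$ shows
that $G$ is $k$-regular.

If $k=2$, then $G$ is a circuit, say of length $n$. Switch so
that all edges except possibly one are negative. The remaining
edge must be positive, or else we could colour every vertex $1$.
The sign product is thus $(-1)^{n-1}$, so $G$ is a balanced odd
circuit or an unbalanced even circuit.

Now let $k\ge3$. We show that $G$ has the following property.

\begin{itemize}
\item[(*)] \textit{There is a vertex $b$ such that $G-\{u,w\}$
    is connected for any two distinct neighbours $u$ and $w$ of
    $b$.}
\end{itemize}

If $G$ is complete, any vertex will do. Otherwise take $A$, $S$,
and $B$ from Lemma~\ref{lemma:partition} and choose $b\in B$.
Suppose that $B\ne\{b\}$, and pick an edge $ax$ with $a\in A$ and
$x\in S$. Colour $A$ by applying Lemma~\ref{lemma:greedy}(i) to
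$A\cup\{x\}$, and call the colouring $\phi$. As $b$ has no
neighbour in $A$, we may give it the colour
$\sigma(bx)\sigma(ax)\phi(a)$; then $a$ and $b$ forbid the same
colour at $x$. The uncoloured vertices form a connected set,
since $S$ is completely joined to the nonempty set
$B\setminus\{b\}$. Hence Lemma~\ref{lemma:greedy}(ii) yields a
$k$-colouring of $G$, a contradiction.

Therefore $B=\{b\}$, the neighbourhood of $b$ is $S$, and
$|S|=k\ge3$. If two vertices of $S$ are deleted, at least one
remains, and each remaining one is adjacent both to $b$ and to a
vertex of the connected set $A$. This proves (*).

\medskip
Take $b$ as in (*) and switch so that all edges at $b$ are
positive. If two neighbours $u$ and $w$ of $b$ are non-adjacent
or are joined by a negative edge, we may colour both of them $1$.
Both then forbid $1$ at $b$, and Lemma~\ref{lemma:greedy}(ii)
with $H=V(G)\setminus\{u,w\}$ and $x=b$ yields a $k$-colouring of
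$G$, a contradiction. So $b$ and its neighbours induce an
all-positive $K_{k+1}$. As $G$ is connected and $k$-regular, this
is the whole of $G$, which is therefore a balanced complete
graph. \hfill$\Box$

\section{List and correspondence colourings}\label{sec:lists}

We close by observing that the proof, like that of Zaj\k{a}c,
carries over to the correspondence colourings of Dvo\v r\'ak and
Postle \cite{DP}. Here each vertex $v$ has a list $L(v)$ of
colours, and each edge $uv$ has a matching between $L(u)$ and
$L(v)$. One has to choose a colour from every list so that the
colours at the ends of an edge are never matched. List colouring
of a signed graph is the special case where $c\in L(u)$ is
matched with $\sigma(uv)c$ whenever the latter lies in $L(v)$.
The following theorem is known; see \cite{BKP, Zajac}.

\begin{theorem}
Let $G$ be a connected non-complete graph with $\Delta(G)=k\ge3$.
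Then $G$ has a correspondence colouring for every choice of lists
of size $k$ and of matchings between them.
\end{theorem}

\begin{proof}
Enlarge every matching to a perfect one, and suppose that there
is no colouring. A coloured vertex forbids exactly one colour at
each neighbour, so Lemma~\ref{lemma:greedy} remains valid and $G$
is $k$-regular. Moreover, a vertex with no coloured neighbour can
be coloured so as to forbid any prescribed colour at a given
neighbour. This is all that the proof of (*) requires, so (*)
holds for some vertex $b$. As $G$ is connected, $k$-regular, and
not complete, $b$ has non-adjacent neighbours $u$ and $w$. Colour
them so that they forbid the same colour at $b$.
Lemma~\ref{lemma:greedy}(ii) now completes the colouring, a
contradiction.
\end{proof}

\end{document}
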